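\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
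\newcommand{\bw}{\mathbf{w}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On stability of Abrikosov vortex lattices\\ under non-decaying perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sigal and Tzaneteas proved that Abrikosov lattices near the second critical field are asymptotically stable for the Gorkov-Eliashberg-Schmid equations under even, square integrable perturbations, subject to sign conditions checked numerically. They raised the problem of perturbations which do not decay.

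We show that every linearly stable Abrikosov lattice, at any field, is stable in a uniformly local sense. If on each disc of a fixed radius the initial state is close to some rotated, translated and gauge transformed copy of the lattice, then this persists for all time, and the solution approaches the family of static lattices like $t^{-1/2}$. The copy may change from disc to disc, so the displacement and the angle of rotation may be unbounded. For bounded perturbations we obtain a pointwise estimate, which contains stability in $H^1$ without parity. We show that the spectral hypothesis is sharp, and we verify it near the second critical field, for every Type II superconductor, on an open set of lattice shapes containing the triangular one.
\end{abstract}

\section{Introduction}

\subsection{Problem and results}

A superconductor filling the plane is described by an order parameter $\Psi:\R^2\to\C$ and a magnetic potential $A:\R^2\to\R^2$. Their relaxation is governed by the Gorkov-Eliashberg-Schmid equations
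\begin{equation}\label{GES}
\begin{cases}
\chi(\p_t+i\Phi)\Psi=\Delta_A\Psi+\kappa^2(1-|\Psi|^2)\Psi,\\
\sigma(\p_tA+\n\Phi)=-\curl^*\curl A+\im(\bar\Psi\n_A\Psi).
\end{cases}
\end{equation}
Here $\n_A=\n-iA$, $\Phi$ is the electric potential and $\kappa>0$. We allow any $\chi\in\C$ with $\re\chi>0$ and any real matrix $\sigma$ with positive definite symmetric part. The static solutions with $\Phi=0$ solve the Ginzburg-Landau equations. Those whose physical quantities are doubly periodic are the vortex lattices of Abrikosov \cite{Abr}.

The stability of these lattices was studied by Sigal and Tzaneteas, first for perturbations with the same periods \cite{ST1} and then for perturbations in $H^1$ \cite{ST}. They consider one flux quantum per cell and a mean field $b$ close to the second critical field $\kappa^2$. The main theorem of \cite{ST} gives asymptotic stability under perturbations which are even under $x\to-x$, provided $\kappa^2>\frac12$ and two functions $\gamma_k(\tau)$, $\eta(\tau,\kappa)$ of the lattice shape $\tau$ are positive. If one of the three signs is reversed, it gives a negative direction of the hessian. The signs of $\gamma_k$ and $\eta$ were found numerically. Among the problems proposed in \cite{ST} are the removal of the parity condition and the treatment of bounded, non-decaying perturbations modulo the full symmetry group.

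We solve both problems, and we allow a considerably larger class of perturbations. Our results are as follows.
\begin{itemize}
\item A linearly stable lattice is stable under perturbations which are small only locally, and only modulo a rigid motion and a gauge transformation \emph{depending on the location} (Theorem \ref{thm:local}). The field, the shape and the flux per cell are arbitrary.
\item A small bounded perturbation is dominated pointwise by its average over the diffusive scale (Theorem \ref{thm:pointwise}).
\item A negative direction of the hessian causes nonlinear instability. Our spectral hypothesis and the rate $t^{-1/2}$ are sharp. Convergence to a single copy of the lattice, which is the form of stability suggested in \cite{ST} for bounded perturbations, is false (Theorem \ref{thm:sharp}).
\item Near $b=\kappa^2$, linear stability follows from a condition on $\gamma_k(\tau)$ alone, and the triangular lattice satisfies it (Theorem \ref{thm:Hc2}).
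\end{itemize}

The function $\gamma_k(\tau)$ is the lower band of the hessian in the lowest Landau level. For the triangular lattice this hessian was studied by Nier \cite{Ni} and by Germain, Schwinte and Thomann \cite{GST}. A lower bound of order $|k|^4$ appears in recent work of Cheng \cite{Ch}, where it rests in part on a computer calculation. We include a proof of this bound that can be checked by hand.

For periodic patterns without gauge fields there is a large theory of diffusive stability; see \cite{Sch} for localized perturbations and \cite{JNRZ} for non-localized phases. Bounded perturbations of one-dimensional patterns are treated by Hilder, de Rijk and Schneider \cite{HRS} and de Rijk \cite{dR}. Closest to our setting is the work of Melinand and Rodrigues \cite{MR} on doubly periodic waves of reaction-diffusion systems, where the Laplacian of the initial displacement is integrable. In these works the local wave vectors stay near fixed values. In Theorem \ref{thm:local} they may turn through arbitrarily large angles, so the solution is not a perturbation of any one periodic state, and we need a different method.

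\subsection{Symmetries and Abrikosov lattices}

We write $u=(\Psi,A)$ and $\bu=(u,\Phi)$, and we regard $\C\times\R^2$ as a real Euclidean space. Let $\cE'$ be the gradient of the energy
\[
\cE(u)=\frac12\int|\n_A\Psi|^2+(\curl A)^2+\frac{\kappa^2}2(1-|\Psi|^2)^2 .
\]
With $M=\operatorname{diag}(\chi,\sigma)$ and $\p_{t,\Phi}u=((\p_t+i\Phi)\Psi,\p_tA+\n\Phi)$, the equations \eqref{GES} read
\[
\Res(\bu):=M\p_{t,\Phi}u+\cE'(u)=0 .
\]
Note that $v\cdot Mv\gs|v|^2$. A real function $g$ acts by the gauge transformations $u^g=(e^{ig}\Psi,A+\n g)$ and $\bu^g=(u^g,\Phi-\p_tg)$. Solutions are understood up to gauge, in the class described in Appendix \ref{app}. A map $Y:\R^2\to\R^2$ acts by $Y^*u=(\Psi\circ Y,(\n Y)^TA\circ Y)$. A rigid motion (always orientation preserving) maps solutions to solutions, if $\sigma$ is rotated with it.

An \emph{Abrikosov lattice} is a smooth solution $u_*=(\Psi_*,A_*)$ of $\cE'(u_*)=0$, with $\Psi_*\not\equiv0$, such that $u_*(\cdot+s)=u_*^{g_s}$ for all $s$ in a lattice $\cL$. We use the gauge in which $A_*-\frac b2x^\perp$ is periodic and divergence free, where $x^\perp=(-x_2,x_1)$. Then the $g_s$ are affine and $u_*$ is real analytic.

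\subsection{The hessian}

The hessian $L=\cE''(u_*)$ acts on $v=(\xi,\alpha)$ and commutes with the magnetic translations $\cR_sv=(e^{-ig_s}\xi(\cdot+s),\alpha(\cdot+s))$. We call $v$ \emph{periodic} if $\cR_sv=v$ for all $s\in\cL$. The operator $L$ annihilates the gauge and translational modes
\[
\G g=(ig\Psi_*,\n g),\qquad S_r=(r\cdot\n_{A_*}\Psi_*,\ (\curl A_*)\,r^\perp),\quad r\in\R^2 .
\]
Let $\cH_k$ be the space of complexified fields with $\cR_sv=e^{ik\cdot s}v$, with the $L^2$ norm over a cell. Let $\cG_k\subset\cH_k$ consist of the gauge modes with $g(\cdot+s)=e^{ik\cdot s}g$, and put $|k|_*=\dist(k,\cL^*)$, where $\cL^*$ is the reciprocal lattice.

\begin{definition}
The lattice $u_*$ is \emph{linearly stable} if the following two conditions hold.
\begin{itemize}
\item[(S1)] The periodic solutions of $Lv=0$ are the fields $\G g+S_r$ with $g$ periodic, and $S_r\notin\cG_0$ for $r\ne0$.
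\item[(S2)] $\lan v,Lv\ran\ge c|k|_*^2\dist(v,\cG_k)^2$ on $\cH_k$, for all $k$, with some $c>0$.
\end{itemize}
It is \emph{energetically unstable} if $\lan v,Lv\ran<0$ for some $k$ and some $v\in\cH_k$.
\end{definition}

In \cite{ST} the sign conditions serve to bound the two lowest bands from below by a multiple of $|k|_*^2$, which is (S2).

\subsection{Non-decaying perturbations}

For a rigid motion $\ell$ we put $u_\ell=\ell^*u_*$. Under (S1) this family extends to affine maps $\ell$ whose linear part lies in a neighbourhood $\cO$ of $SO(2)$; the static solution $u_\ell$ is then a slightly strained lattice (Lemma \ref{lem:strain}). For a disc $B$ we set
\[
d_B(u,u')=\inf_g\|u^g-u'\|_{L^4(B)},\qquad
\cD_{\rm rig}(u)=\sup_{x\in\R^2}\ \inf_{\ell\text{ rigid}}d_{B_4(x)}(u,u_\ell).
\]
We define $\cD_{\rm tr}$ and $\cD_{\rm lat}$ in the same way, with $\ell$ running over translations, respectively over affine maps with $\n\ell\in\cO$. Thus $\cD_{\rm lat}\le\cD_{\rm rig}\le\cD_{\rm tr}$. We also put $\|v\|_\ul=\sup_x\|v\|_{L^4(B_1(x))}$.

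The quantity $\cD_{\rm rig}(u_*+v_0)$ is small whenever $v_0$ is small in $L^\infty$ or in $H^1$. It is also $O(\del)$ for $Y^*u_*$, if $\dist(\n Y,SO(2))+|\n^2Y|\le\del$. An example, in complex notation, is the logarithmic spiral $Y(x)=e^{i\del\log(1+|x|^2)}x$, in which the lattice takes every orientation infinitely often.

\subsection{Main results}

\begin{theorem}\label{thm:local}
Let $u_*$ be linearly stable. There are $\del_0,C>0$ such that, if $\del:=\cD_{\rm rig}(u_0)\le\del_0$, then the solution of \eqref{GES} with initial condition $u_0$ is global and
\begin{align*}
\cD_{\rm rig}(u(t))&\le C\del &&(t\ge0),\\
\cD_{\rm lat}(u(t))+\|\p_{t,\Phi}u(t)\|_{L^\infty}&\le C\del\,t^{-1/2} &&(t\ge1).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:pointwise}
Let $u_*$ be linearly stable and $u_0=u_*+v_0$, with $\del:=\|v_0\|_\ul\le\del_0$. Put
\begin{equation}\label{W}
\fm(x)=\|v_0\|_{L^4(B_1(x))},\qquad W(x,t)=\int_{\R^2}\frac{\sqrt{1+t}\ \fm(y)\,dy}{(1+t+|x-y|^2)^{3/2}} .
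\end{equation}
For every $t\ge1$ there is a gauge function $g$ such that $(\xi,\alpha)=u(t)^g-u_*$ satisfies
\begin{equation}\label{pointwise}
|\xi|+|\n_{A_*}\xi|+|\alpha|+|\n\alpha|\le CW(\cdot,t).
\end{equation}
Moreover,
\begin{equation}\label{Dtr}
\cD_{\rm tr}(u(t))\le C\del\,t^{-1/2}\qquad(t\ge1).
\end{equation}
\end{theorem}

Since $W\ls\del$, the lattice is Lyapunov stable in $L^\infty$ modulo gauge. If $v_0$ vanishes at infinity, then $W\to0$ uniformly. If $\fm\in L^p$, then $\|W(t)\|_{L^q}\ls t^{1/q-1/p}\|\fm\|_{L^p}$ for $q\ge p$. If $v_0$ is small in the covariant space $H^1$, then $\fm\in L^2$ and $\|W(t)\|_{L^2}\to0$. In that case $u(t)\to u_*$ in $H^1$ modulo gauge, which is the conclusion of \cite{ST} without the parity condition.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(a)] Let $u_*$ be energetically unstable. There are $c>0$ and compactly supported $v_0$, arbitrarily small in $H^1\cap L^\infty$, such that the solution starting at $u_*+v_0$ has $\cD_{\rm rig}(u(t))\ge c$ at some time $t\ge1$.
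\item[(b)] If (S1) holds and \eqref{Dtr} holds for all small $v_0$, then (S2) holds.
\item[(c)] Let $u_*$ be linearly stable and $\del$ small. There is $u_0$ with $\cD_{\rm rig}(u_0)\ls\del$ for which $\limsup_{t\to\infty}t^{1/2}\|\p_{t,\Phi}u(t)\|_{L^\infty}\gs\del$.
\item[(d)] Let $u_*$ be linearly stable and $\del$ small. There is $v_0$ with $\|v_0\|_{L^\infty}\ls\del$ such that $\sup_xd_{B_4(x)}(u(t),u_\ell)\gs\del$ for all $t\ge1$ and all rigid $\ell$.
\end{itemize}
\end{theorem}

The last theorem concerns the lattices of \cite{ST}. These have one flux quantum per cell and a shape $\tau$, $\im\tau>0$, and they bifurcate from the normal state at $b=\kappa^2$. With $\gamma_k(\tau)$ defined in \eqref{gamma} below, let
\[
\cS=\{\tau:\ \gamma_k(\tau)\ge c|k|_*^4\text{ for all $k$, with some }c>0\}.
\]

\begin{theorem}\label{thm:Hc2}
The set $\cS$ is open and contains the triangular shape $e^{i\pi/3}$. For fixed $\kappa$ and $\tau$, and sufficiently near the bifurcation point, the Abrikosov lattice is
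\begin{itemize}
\item linearly stable, if $\kappa^2>\frac12$ and $\tau\in\cS$;
\item energetically unstable, if $\kappa^2<\frac12$, or if $\kappa^2>\frac12$ and $\inf_k\gamma_k(\tau)<0$.
\end{itemize}
\end{theorem}

In particular, Theorems \ref{thm:local} and \ref{thm:pointwise} hold unconditionally for the triangular lattice when $\kappa^2>\frac12$ and $\kappa^2-b>0$ is small.

\subsection{The key ideas of the proof}

We linearize only locally. On each space-time cylinder of a fixed size we fit to the solution a slowly deformed lattice $\bU[P]$, where $P$ is a polynomial, quadratic in $x$ and linear in $t$. A Liouville theorem says that these are the only solutions of the linearized problem of less than cubic growth. By compactness, the error of the best fit is therefore much smaller than the variation of the fits over a large but fixed cylinder. This use of compactness and Liouville theorems comes from the homogenization theory of Avellaneda and Lin \cite{AL}; see \cite{KP} for Liouville theorems via Bloch waves.

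The polynomials combine into one deformation $Y(x,t)$, which solves a quasilinear parabolic system $\p_tY=\sA(\n Y)\n^2Y$ up to a small error. Initially $\n Y$ is only close to the set $SO(2)$. By John's rigidity theorem \cite{Jo} it is then close, on average, to one rotation on each disc of any size. This suffices to close scale invariant Schauder estimates, in the spirit of the theory of parabolic flows with small $BMO$ data \cite{KL}. Gauges and rigid motions are only ever compared on bounded sets.

\subsection{Possible extensions}

One expects the triangular lattice to be stable for all $\kappa^2>\frac12$ and all $0<b<\kappa^2$. Our theorems reduce this to the linear conditions (S1) and (S2), but we verify these only for $b$ near $\kappa^2$. Theorem \ref{thm:Hc2} also leaves open the marginal cases $\kappa^2=\frac12$, and $\tau\notin\cS$ with $\inf_k\gamma_k(\tau)=0$.

\subsection{Organization of the paper}

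Sections \ref{sec:gamma} and \ref{sec:hess} prove Theorem \ref{thm:Hc2}; the rest of the paper does not depend on them. Section \ref{sec:mod} constructs the deformed lattices and proves the Liouville theorem. Theorems \ref{thm:local} and \ref{thm:pointwise} are proven in Section \ref{sec:stab}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. The appendix contains the local theory.

\paragraph{Notation.} The constants in $\ls$ and $\asymp$ depend only on $u_*$, $\kappa$ and $M$, unless indicated otherwise. For $z=(x,t)$ we put $|z|=|x|+|t|^{1/2}$ and $Q_r(z)=B_r(x)\times(t-r^2,t]$. We write $[\cdot]_Q$ for the H\"older seminorm of exponent $\frac12$ in this metric, and $D^2=(\n^2,\p_t)$. For a cylinder $Q$ we set $d_Q(\bu,\bu')=\inf_g\|\bu^g-\bu'\|_{L^\infty(Q)}$. Points of $\Z^2$ or $\Z^3$ are \emph{grid points}, and two of them are \emph{neighbours} if their coordinates differ by at most $1$. For systems which are parabolic in the sense of Petrovskii we use the standard Gaussian, $L^p$ and Schauder estimates \cite{Ei,LSU}.

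\section{The function $\gamma_k(\tau)$}\label{sec:gamma}

Let $\cL_\tau=\sqrt{2\pi/\im\tau}\,(\Z+\tau\Z)$ and $a^0=\frac12x^\perp$, and let $\lan\cdot\ran$ denote the average over a cell. For a potential $a$ put $\bar\p_a=(\n_a)_1+i(\n_a)_2$. In each Bloch sector the kernel of $\bar\p_{a^0}$ is spanned by one theta function $\phi_k$. We normalize it by $\lan|\phi_k|^2\ran=1$, and we place the origin so that $\phi_0$ is even. Following \cite{ST}, define
\begin{equation}\label{gamma}
\beta=\lan|\phi_0|^4\ran,\quad a_k=2\lan|\phi_0\phi_k|^2\ran-\beta,\quad b_k=\lan\phi_0^2\bar\phi_k\bar\phi_{-k}\ran,\quad\gamma_k(\tau)=a_k-|b_k| .
\end{equation}
Let $\Lambda=\cL_\tau/\sqrt2\subset\C$, $q=ik/\sqrt2$ and $s=|q|^2$. We use the series found in \cite{ST}:
\[
\lan|\phi_0\phi_k|^2\ran=\sum_{t\in\Lambda}e^{-|t+q|^2},\qquad|b_k|=\Big|\sum_{t\in\Lambda}e^{-|t+q|^2-2i\im(\bar qt)}\Big| .
\]
With $y_t=2\im(\bar qt)$, Poisson summation gives
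\begin{equation}\label{series}
a_k=2\sum e^{-|t|^2}\cos y_t-\beta,\qquad|b_k|=e^{-s}\Big|\sum e^{-|t|^2-2\bar qt}\Big|,\qquad\sum|t|^2e^{-|t|^2}=\frac\beta2 .
\end{equation}
The last identity follows by applying the Laplacian, at $q=0$, to both sides of the summation formula.

\begin{proposition}\label{prop:hex}
$e^{i\pi/3}\in\cS$.
\end{proposition}

\begin{proof}
Put $c=2\pi/\sqrt3=3.62759\ldots$ and $w=e^{-c}=0.026579\ldots$. The shells $|t|^2=c,3c,4c,7c,\dots$ of $\Lambda$ contain $6,6,6,12,\dots$ points. Hence $\beta=1+6w+\beta'<1.16$, with $\beta'<1.2\cdot10^{-4}$. By symmetry we may take $q$ in the Voronoi cell, with $\vartheta=\arg q\in[0,\pi/6]$. Then $s\cos^2\vartheta\le c/4$ and $s<1.21$.

When the sum for $b_k$ is expanded in powers of $\bar q$, only the powers divisible by $6$ survive. The coefficient of $\bar q^6$ is
\[
B=\tfrac8{15}c^3(w-27w^3+64w^4+\cdots)\in(0.66,0.665).
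\]
The term of order $2n$ is at most $(4s)^nm_n/(2n)!$, where $m_n=\sum|t|^{2n}e^{-|t|^2}$. As $m_6<580$, the term with $n=6$ is at most $0.005s^6$. For $n\ge9$ we use $m_n\le(2n/e)^n\sum_{t\ne0}e^{-|t|^2/2}\le1.01(2n/e)^n$ and Stirling's formula, which bound the term by $0.1(2es/n)^n$. The sum of these over $n=9,12,\dots$ is at most $0.002s^6$. Thus
\begin{equation}\label{bk}
|b_k|\le e^{-s}\big(|\beta+Bs^3e^{-6i\vartheta}|+0.007s^6\big).
\end{equation}
In particular $|b_k|\le e^{-s}(\beta+0.672s^3)$ for $s\le1$.

\emph{The range $s\le0.8$.} On the first shell $y_t^2\le4cs\le11.61$. The function $(\cos y-1+y^2/2)/y^4$ decreases in $y^2$ on this range, as its alternating series shows, and it exceeds $0.02848$ at $y^2=11.61$. The sum of $y_t^4$ over the first shell is $36c^2s^2$. On the other shells we use $\cos y\ge1-y^2/2$. Since $\sum e^{-|t|^2}y_t^2=\beta s$ by \eqref{series}, we get
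\[
a_k\ge\beta(1-s)+0.02848\cdot72wc^2s^2\ge\beta(1-s)+0.717s^2 .
\]
Next, $e^{-s}-1+s\le s^2(\frac12-\frac{2s}{15})$ on this range. Also $se^{-s}\le0.198+0.22s$, by concavity and the tangent at $s=0.6$. Therefore
\[
\gamma_k\ge s^2\big(0.717-1.16(\tfrac12-\tfrac{2s}{15})-0.672(0.198+0.22s)\big)\ge0.003s^2 .
\]

\emph{The range $s\ge0.8$.} Three real numbers with sum zero have $\sum\cos y_j\ge-\frac32$. Hence $a_k\ge1-12w-3\beta'>0.68$. On $[0.8,0.98]$ the function $e^{-s}(1.16+0.672s^3)$ is convex and less than $0.676$ at both ends, so $|b_k|<0.676$ there. If $s\ge0.98$, then $\cos^2\vartheta<0.926<\cos^2\frac\pi{12}$, so $\cos6\vartheta<0$. Now \eqref{bk} gives
\[
|b_k|\le e^{-0.98}\big((1.16^2+0.665^2\cdot1.21^6)^{1/2}+0.007\cdot1.21^6\big)<0.63 .
\]
Thus $\gamma_k\ge0.004$ for $s\ge0.8$.
\end{proof}

\section{Hessian and its spectrum: Proof of Theorem \ref{thm:Hc2}}\label{sec:hess}

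\subsection{The hessian near the bifurcation point}

We rescale so that the mean field is $1$; this does not affect (S1) and (S2). Put $\lambda=\kappa^2/b$ and $\mu=\kappa^2-\frac12$, and assume $\mu\neq0$. By \cite[Theorem 1.1, Proposition 5.1]{TS} and the Lyapunov-Schmidt reduction used there, the rescaled $\cL_\tau$-lattices near the normal state form a branch $(\psi,a,\lambda)$. It is unique up to symmetries, smooth in the amplitude $\e=\lan\bar\phi_0\psi\ran$, and
\begin{gather*}
\psi=\e\phi_0+O(\e^3),\qquad a=a^0+\e^2a^1+O(\e^4),\qquad\curl a^1=\tfrac12(1-|\phi_0|^2),\\
\lambda=1+(\tfrac12+\mu\beta)\e^2+O(\e^4).
\end{gather*}
By uniqueness, $\psi$ is even and $a$ is odd.

We use the identity $\lan|\n_a\psi|^2\ran=\lan|\bar\p_a\psi|^2+|\psi|^2\curl a\ran$ in the energy and expand to second order. With $\alpha_c=\alpha_1+i\alpha_2$, the form of the hessian is
\begin{multline*}
\cQ(v)=\Big\lan|\bar\p_a\xi-i\alpha_c\psi|^2+2\im\big(\alpha_c\xi\,\overline{\bar\p_a\psi}\big)+(\curl\alpha+\re\bar\psi\xi)^2\\
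+2\mu(\re\bar\psi\xi)^2+(\curl a-\lambda+\kappa^2|\psi|^2)|\xi|^2\Big\ran .
\end{multline*}
Here $\bar\p_a\psi=O(\e^3)$, and the coefficient of $|\xi|^2$ is $\e^2\mu(|\phi_0|^2-\beta)+O(\e^4)$. Substitute $\xi=\e^{-1}\zeta+\xi'$ with $\bar\p_{a^0}\zeta=0$. Then $\cQ$ becomes a bounded form in $(\zeta,\xi',\alpha)\in H^1$ which is smooth in $\e$ up to $\e=0$. Its value at $\e=0$ is
\begin{equation}\label{Q0}
\lan|\bar\p_{a^0}\xi'|^2\ran+\lan(\curl\alpha+\re\bar\phi_0\zeta)^2\ran+\mu\cB(\zeta),
\end{equation}
where $\cB(\zeta)=\lan(|\phi_0|^2-\beta)|\zeta|^2+2(\re\bar\phi_0\zeta)^2\ran$.

On $\cH_k$ the pair $(\xi,\bar\xi)$ is replaced by independent functions $(\xi^+,\xi^-)$, and all forms by their hermitian extensions. Then $\zeta=(c_+\phi_k,c_-\bar\phi_{-k})$ and $\cB$ becomes
\[
\cB_k=\tfrac12a_k(|c_+|^2+|c_-|^2)+\re(b_k\bar c_+c_-).
\]
Its eigenvalues relative to $\frac12(|c_+|^2+|c_-|^2)$ are $a_k\pm|b_k|$.

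For $k\notin\cL_\tau^*$ we can take $\xi'=0$ and choose $\alpha$ so that the middle term of \eqref{Q0} vanishes. The form $\mu\cB_k$ has a negative direction if $\mu>0$ and $\gamma_k<0$. It also has one if $\mu<0$ and $k$ is small, because $a_0+|b_0|=2\beta$. This proves the instability statement.

From now on let $\mu>0$. Fix $k_0>0$ and suppose $\tau\in\cS$, $|k|_*\ge k_0$. Adding a gauge mode, we may assume $\divv\alpha=0$, and we take $\xi'$ orthogonal to the kernel of $\bar\p_{a^0}$. Then \eqref{Q0} is coercive in $H^1$, uniformly in $k$. So (S2) holds for these $k$ when $\e$ is small.

\subsection{Small quasimomenta}

Let $|k|\le k_0$, where $k_0$ is small and independent of $\e$. Let $\hat\phi_k$ be the multiple of $\phi_k$ with $\lan e^{-ik\cdot x}\bar\phi_0\hat\phi_k\ran=1$. To $v\in\cH_k$ we assign coordinates $(\rho,\theta,m)\in\C\times\C\times\C^2$ by
\[
\rho+i\theta=\e\lan e^{-ik\cdot x}\bar\phi_0\xi^+\ran,\qquad\rho-i\theta=\e\lan e^{-ik\cdot x}\phi_0\xi^-\ran,\qquad m=\lan e^{-ik\cdot x}\alpha\ran .
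\]
Then
\[
v=\big(\e^{-1}(\rho+i\theta)\hat\phi_k,\ \e^{-1}(\rho-i\theta)\overline{\hat\phi_{-k}},\ me^{ik\cdot x}\big)+e^{ik\cdot x}v',
\]
where $v'=(\xi'^\pm,\alpha')$ ranges over a space of periodic fields which does not depend on $\e$ or $k$. The form $\tilde\cQ=\cQ+\lan|\divv(e^{ik\cdot x}\alpha')|^2\ran$ is smooth in $(\e,k)$ near $(0,0)$ and coercive in $v'$. Hence $\cF_{\e,k}(\rho,\theta,m)=\min_{v'}\tilde\cQ$ is a smooth hermitian form on $\C^4$. At $\e=0$ the minimizer has $\xi'=0$, and $\alpha'$ cancels all Fourier modes but one in the middle term of \eqref{Q0}. Therefore
\begin{equation}\label{F0}
\cF_{0,k}=\mu\cB_k(\rho,\theta)+|\rho+ik\wedge m|^2 .
\end{equation}

The symmetries determine the order to which the entries of $\cF$ vanish at $k=0$. Let $\e\ne0$.

First, at $k=0$, choose an odd periodic $g$ so that the vector potential in $S_r+\G g$ is divergence free. This field is a null vector of $\tilde\cQ$, and its $\xi$-component is odd. So its coordinates are $(0,0,r^\perp)$, and the entries of $\cF_{\e,0}$ involving $m$ vanish.

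Second, the reflection $x\to-x$ acts by $(k,\rho,\theta,m)\to(-k,\rho,\theta,-m)$. So the block $\cF_{mm}$ is even in $k$. It follows that $\cF_{\rho m}=O(|k|)$ and $\cF_{mm}=O(|k|^2)$.

Third, the gauge mode $\G e^{ik\cdot x}$ is a null vector of $\tilde\cQ$ with coordinates $(0,\e^2,ik)$. Hence the $\theta$-column of $\cF$ equals $-i\e^{-2}$ times the $m$-columns applied to $k$. This gives, in turn, $\cF_{\rho\theta}=O(|k|^2)$, $\cF_{m\theta}=O(|k|^3)$ and $\cF_{\theta\theta}=O(|k|^4)$.

These statements say that certain Taylor coefficients in $k$ vanish for all $\e\ne0$. By smoothness they also vanish for $\cF_{0,k}$ and for $\p_\e\cF_{\e,k}$. Consequently, uniformly in $\e$ and $k$,
\begin{equation}\label{Ferr}
|\cF_{\e,k}-\cF_{0,k}|\ls|\e|\big(|\rho|^2+|k|^4|\theta|^2+|k|^2|m|^2\big),\qquad|\cB_k|\ls|\rho|^2+|k|^4|\theta|^2 .
\end{equation}

The second bound shows that $\det\cB_k=O(|k|^4)$, so $\gamma_k(\tau)=O(|k|^4)$ for every $\tau$. Since $\gamma_k(\tau)$ is smooth in $(k,\tau)$ near $k=0$, the quotient $\gamma_k(\tau)/|k|^4$ is continuous in $\tau$, uniformly for small $k$. Away from the reciprocal lattice it is jointly continuous. Hence $\cS$ is open.

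Let $\tau\in\cS$. Then $\cB_k\gs|k|^4|\theta|^2$ and $\cB_k(\rho,0)\gs|\rho|^2$. By the triangle inequality for $\cB_k^{1/2}$ and \eqref{Ferr}, we get $\cB_k\gs|\rho|^2+|k|^4|\theta|^2$. Now \eqref{F0} and \eqref{Ferr} give, for small $\e$,
\[
\cF_{\e,k}(\rho,\theta,m)\gs|\rho|^2+|k|^4|\theta|^2+|k|^2|m|^2\qquad\text{if }k\cdot m=0 .
\]
Given $v\in\cH_k$, we add gauge modes to achieve first $\divv(e^{ik\cdot x}\alpha')=0$ and then $\theta=0$. Then $\cQ(v)=\tilde\cQ(v)$. For $k\ne0$ write $m=m_\perp+i\nu k$ with $k\cdot m_\perp=0$. By the third symmetry,
\[
\cF_{\e,k}(\rho,0,m)=\cF_{\e,k}(\rho,-\e^2\nu,m_\perp)\gs\e^4|k|^2(|\rho|^2+|m|^2).
\]
Together with the coercivity in $v'$ this gives (S2), with a constant depending on $\e$. At $k=0$ we have $\cF=\cF_{\rho\rho}|\rho|^2$ with $\cF_{\rho\rho}>0$. So $\cQ\ge0$, and its null space modulo $\cG_0$ is parametrized by $m$. Since $m=r^\perp$ for $S_r$ and $m=0$ on $\cG_0$, this is (S1). With Proposition \ref{prop:hex}, Theorem \ref{thm:Hc2} is proven. \qed

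\section{Deformed lattices}\label{sec:mod}

In this section $u_*$ is any lattice satisfying (S1). Condition (S2) is assumed in Lemmas \ref{lem:par} and \ref{lem:liouville}. By analyticity and periodicity, the $L^2$ norm of $\Psi_*$ on unit discs is bounded below. Hence $\|\G g\|_{L^2}\asymp\|g\|_{H^1}$. In particular, the symmetric operator
\[
h=\G^*M^T\G=-\divv\sigma\n+(\re\chi)|\Psi_*|^2
\]
is coercive on $H^1$, both in the plane and in each Bloch sector.

\subsection{Strained lattices and correctors}

\begin{lemma}\label{lem:strain}
There are a neighbourhood $\cO$ of $SO(2)$ and a smooth family $U_F=(\Psi_F,A_F)$, $F\in\cO$, with the following properties. It depends only on $FF^T$, $U_1=u_*$, and $U_F-u_*$ is periodic. For $\ell(x)=Fx+y$, the field $u_\ell:=\ell^*U_F$ is an Abrikosov lattice satisfying (S1).
\end{lemma}

\begin{proof}
The field $\ell^*U$ is static exactly when $U$ is critical for the energy $\cE_G$ written in the constant inverse metric $G=FF^T$. On periodic fields $L+\G\G^*$ is elliptic. Its kernel consists of the projections $\hat S_r$ of the $S_r$ onto $\cG_0^\perp$. For $G$ near $1$, the implicit function theorem gives a periodic $v$, orthogonal to this kernel, and $r\in\R^2$ such that $U=u_*+v$ satisfies
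\[
\cE_G'(U)+\G\G^*v+\hat S_r=0 .
\]
Thus $n:=\cE_G'(U)$ has the form $\G g+S_{r'}$. By the gauge and translation invariance of $\cE_G$, it is orthogonal to the corresponding symmetry mode $n_U$ of $U$. Since $\|n_U-n\|=o(1)\|n\|$ as $G\to1$, we get $n=0$. Condition (S1) persists because the dimension of the kernel of $L+\G\G^*$ is upper semicontinuous.
\end{proof}

For a smooth map $Y(x,t)$ with $F=\n Y\in\cO$, put
\[
\bU^0[Y]=\big(\Psi_F(Y),\ F^TA_F(Y),\ -\p_tY\cdot A_F(Y)\big).
\]
Replacing $Y$ by $Y+s$, $s\in\cL$, amounts to the gauge transformation $g_s(Y)$.

Let $\cP$ be the space of $\R^2$-valued polynomials $P=y+Fx+\frac12H(x,x)+tV$, with the norms $\|P\|_z=|P(z)|+|\n P(z)|+|D^2P|$. The value of $\Res(\bU^0[P])$ at $z$ is a smooth function of $y=P(z)$, $F=\n P(z)$, $H$ and $V$. It is periodic in $y$ and vanishes for $H=V=0$. We identify periodic functions of $y$ with periodic fields for the lattice $u_\ell$, $\ell(x)=Fx$, and we mark the operators belonging to this lattice by $F$. Differentiating $\bU^0[P]$ in $t$, we see that the part of the residual which is linear in $(H,V)$ has the form $MS^F_V+r_F[H]$. Here $S^F_V$ is the translational mode in the direction $F^{-1}V$.

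Let $\cN_F=\{\G_F\varphi+S^F_V\}$ be the periodic null space of $L_F$. By the Lax-Milgram lemma there is a unique $n\in\cN_F$ with $Mn+r_F[H]\perp\cN_F$. Write $n=\G_F\varphi_F[H]+S^F_V$ and define $\sA(F)H:=V$. By the Fredholm alternative there is a unique periodic $c_F[H]\perp\cN_F$ with $L_Fc_F[H]=-Mn-r_F[H]$. These objects are linear in $H$ and smooth in $(F,y)$. We define
\[
\bU[Y]=\bU^0[Y]+\big(c_F[\n^2Y],\varphi_F[\n^2Y]\big)(Y),\qquad F=\n Y .
\]
Note that $\bU[\ell]=(u_\ell,0)$ for affine $\ell$. By construction, for $P\in\cP$ with $|D^2P|\le1$,
\begin{equation}\label{res}
\Res(\bU[P])=MS^{\n P}_{\p_tP-\sA(\n P)\n^2P}+O(|D^2P|^2),
\end{equation}
and this expansion may be differentiated covariantly any number of times. We say that $P$ is \emph{adapted at $z$} if $\p_tP=\sA(\n P(z))\n^2P$. The construction commutes with rotations of the $x$-plane, which only change $\sigma$. So statements about a rigid motion $\ell$ reduce to the case $\n\ell=1$.

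The linearization of \eqref{GES} at $u_*$, for $\bv=(v,\varphi)$, is
\begin{equation}\label{lin}
M(\p_tv+\G\varphi)+Lv=0 .
\end{equation}
It is solved by all \emph{pure gauges} $(\G g,-\p_tg)$. The derivative of $\bU$ at the identity in the direction $p$ is, up to the pure gauge with $g=p\cdot A_*$,
\[
\bV[p]=\big(S_p+\p_FU_1[\n p]+c_1[\n^2p],\ \varphi_1[\n^2p]\big).
\]
The coefficients here are periodic. They are also real analytic, because they solve elliptic systems with analytic data. Thus $\cR_s\bV[p]=\bV[p(\cdot+s)]$. By \eqref{res}, $\bV[p]$ solves \eqref{lin} if $p\in\cP$ and $\p_tp=\sA(1)\n^2p$.

\subsection{The effective equation and a Liouville theorem}

\begin{lemma}\label{lem:par}
For $F\in SO(2)$, the system $\p_tY=\sA(F)\n^2Y$ is parabolic in the sense of Petrovskii.
\end{lemma}

\begin{proof}
Take $F=1$. Let $p=e^{ik\cdot x-\nu t}r$, with $r\in\C^2$ and $|r|=1$, solve the system. By homogeneity it suffices to show $\re\nu>0$ for small $k\ne0$. Write $\bV[p]=e^{-\nu t}(v,\varphi)$, so that $v=e^{ik\cdot x}S_r+O(|k|)\in\cH_k$.

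The left side of \eqref{lin} at $\bV[p]$ is a linear differential expression in $p$. By \eqref{res}, its terms of parabolic order at most two add up to $MS_{\p_tp-\sA(1)\n^2p}=0$. Hence
\[
M(-\nu v+\G\varphi)+Lv=O(|k|^3).
\]
We pair this with $\hat v=v-\G h^{-1}\G^*M^Tv$, which is orthogonal to $M\cG_k$. This gives $\nu\lan\hat v,M\hat v\ran=\lan\hat v,L\hat v\ran+O(|k|^3)$. By (S1), $\dist(\hat v,\cG_k)\asymp\|\hat v\|\asymp1$. So $\lan\hat v,M\hat v\ran$ is bounded and has real part $\gs1$, while $\lan\hat v,L\hat v\ran\gs|k|^2$ by (S2). Therefore $\re\nu\gs|k|^2$.
\end{proof}

\begin{lemma}\label{lem:liouville}
Let $\bv$ be a distributional solution of \eqref{lin} for $t<0$, with $|\bv(z)|\le C(1+|z|)^{5/2}$. Then $\bv$ is the sum of a pure gauge and $\bV[p]$, where $p\in\cP$ and $\p_tp=\sA(1)\n^2p$.
\end{lemma}

\begin{proof}
\emph{Step 1: fixing the gauge.} Solve $\p_tg+hg=\varphi-\G^*M^Tv$ for $t<0$. Since $h$ is coercive, the energy estimate holds with the weights $e^{-\mu(|x-x_0|+|t-t_0|)}$ for small $\mu>0$. It shows that there is a unique solution of polynomial growth, and that $\|\G g\|_{L^2(Q_1(z))}\ls(1+|z|)^{5/2}$. After adding the pure gauge of $g$ we have $\varphi=\G^*M^Tv$, and so
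\[
M\p_tv=-Kv,\qquad K=L+M\G\G^*M^T .
\]
The operator $K$ is symmetric, non-negative and elliptic, and the system is parabolic. So the new $v$ is smooth and is $O((1+|z|)^{5/2})$. This gauge fixing is linear and commutes with $\cR_s$ and with time translations. Let $\hat V[p]$ be the $v$-component obtained by applying it to $\bV[p]$.

\emph{Step 2: $v$ is a polynomial.} For $v=v^\perp+\G g\in\cH_k$ with $v^\perp\perp\cG_k$, we have $hg=\G^*M^T(v-v^\perp)$. Hence $\|v\|\ls\|v^\perp\|+\|\G^*M^Tv\|$, and (S2) gives $K\gs|k|_*^2$ on $\cH_k$. By the Bloch decomposition, for the basis vectors $s$ of $\cL$,
\[
\|(\cR_s-1)v\|^2\ls\lan v,Kv\ran\quad\text{on }L^2(\R^2).
\]
The numerical range of $M$ lies in a compact subset of the open right half-plane, and $K\ge0$. Hence $\|(\lambda M+K)^{-1}\|\ls|\lambda|^{-1}$ in a sector of opening larger than $\pi$. So $T_t=e^{-tM^{-1}K}$ is a bounded analytic semigroup on $L^2(\R^2)$, and $\|KT_t\|\ls t^{-1}$. It follows that each of the commuting operators $\cR_s-1$ and $M^{-1}K$, composed with $T_t$, has norm $O(t^{-1/2})$ for $t\ge1$. If $\Pi$ is a product of $15$ of them, then $\|\Pi T_t\|\ls t^{-15/2}$.

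By the Gaussian bounds, the kernel of $\Pi T_t$ is $O(e^{Ct-|x-y|})$ for $t\ge1$. Write $\Pi v(t')=\Pi T_tv(t'-t)$ and split $v(t'-t)$ at the circle $|y|=t^2$. The inner part has $L^2$ norm $O(t^7)$. The contribution of the outer part tends to zero locally as $t\to\infty$. Hence $\Pi v=0$. Thus $\cR_sv(x,t)$ is a polynomial in $(s,t)$. By the growth bound, it is the sum of a polynomial of degree at most two in $s$ and a multiple of $t$.

\emph{Step 3: identification.} By (S1), the periodic solutions of $Kv=0$ are the fields $\hat V[r]$ with constant $r\in\R^2$. The second differences $(\cR_s-1)(\cR_{s'}-1)v$ are such solutions. So they equal $\hat V[H(s,s')]$ for a symmetric bilinear $H$. Subtract $\hat V[\frac12H(x,x)+t\sA(1)H]$ from $v$. Now the first differences are periodic and static, so they equal $\hat V[Fs]$ for a matrix $F$. After subtracting $\hat V[Fx]$ we are left with $tv_1+v_2$, where $v_1$ and $v_2$ are periodic. The equation gives $Kv_1=0$ and $Mv_1=-Kv_2$. Hence $\lan v_1,Mv_1\ran=0$, so $v_1=0$ and $v_2=\hat V[r]$.
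\end{proof}

\subsection{Comparison of nearby lattices}

\begin{lemma}\label{lem:chart}
There is $r_0>0$ with the following property. If $\ell$ is rigid and $P,P'\in\cP$ are within $2r_0$ of $\ell$ in the norm $\|\cdot\|_z$, then
\[
d_{Q_r(z)}(\bU[P],\bU[P'])\asymp\|P-P'\|_z\qquad(1\le r\le10).
\]
If $P$ and $P'$ are affine, the same holds for $d_{B_r(x)}(u_P,u_{P'})$.
\end{lemma}

\begin{proof}
We may take $z=0$ and, after a gauge transformation, $\ell(0)$ in a fixed cell. The upper bound is then clear.

If the lower bound fails, there are $P_n,P_n'$ converging to one rigid motion whose distance is $o(\eta_n)$, where $\eta_n=\|P_n-P_n'\|_0$. We may assume that the limit is a translation. The gauge functions involved have gradients $O(\eta_n)$. As $\Psi_*$ does not vanish on any disc, they are themselves $O(\eta_n)$ modulo $2\pi$. Dividing by $\eta_n$, we find in the limit $p\in\cP$, $p\ne0$, such that $\bV[p]$ is a pure gauge on a unit cylinder, respectively on a unit disc.

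Fix a time at which $p(\cdot,t)\neq0$. By analyticity, the $v$-component of $\bV[p]$ is a gauge mode in the whole plane. Apply $\deg p(\cdot,t)$ suitable differences $\cR_s-1$. This gives $S_r=\G g$ for some $r\ne0$. Since $\G$ is injective, $g$ is periodic, which contradicts (S1).
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\del$ be small, and let $d_{B_4(x)}(u,u_{\ell_x})\le\del$ for $x\in\Z^2$, with $\ell_x$ rigid. Then the $\ell_x$ can be changed, without changing the gauge class of $u_{\ell_x}$, so that $\|\ell_x-\ell_{x'}\|_x\ls\del$ for all neighbours $x,x'$.
\end{lemma}

\begin{proof}
Let $\sG$ be the group of rigid motions $\varrho$ for which $\varrho^*u_*$ is gauge equivalent to $u_*$. It contains $\cL$, and it acts by composition on the left, preserving the distances $\|\ell-\ell'\|_x$. By Lemma \ref{lem:chart}, $\|\varrho\ell-\ell\|_x\ge2r_0$ for $\varrho\in\sG\setminus\{\id\}$.

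If $u_\ell$ and $u_{\ell'}$ are gauge equivalent on a disc, then by analyticity they are so everywhere, and $\ell\in\sG\ell'$. By compactness modulo $\cL$ and Lemma \ref{lem:chart}, we obtain
\begin{equation}\label{align}
d_{B_1(x)}(u_\ell,u_{\ell'})\le2\del\quad\Longrightarrow\quad\|\ell-\varrho\ell'\|_x\ls\del\ \text{ for exactly one }\varrho\in\sG .
\end{equation}
This assigns an element of $\sG$ to each pair of neighbours. By uniqueness, the product of these elements around any triangle of neighbours is the identity. So their product along a path from $0$ to $x$ does not depend on the path. We compose $\ell_x$ with this product.
\end{proof}

\section{Asymptotic stability: Proof of Theorems \ref{thm:local} and \ref{thm:pointwise}}\label{sec:stab}

From now on $u_*$ is linearly stable. For a grid point $z$ we write $Q_z=Q_4(z)$.

\subsection{Improvement of the approximation}

\begin{lemma}\label{lem:improve}
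For every $\theta>0$ the following holds for all sufficiently large $R$. Let $z_0$ be a grid point, and let $\bu$ be a smooth solution of \eqref{GES} on the cylinders $Q_z$, $z\in\Z^3\cap Q_R(z_0)$. Let $P\in\cP$ be adapted at $z_0$, and suppose that
\begin{gather*}
\dist(\n P(z_0),SO(2))\le R^{-1},\qquad R|D^2P|^2\le\eta\le R^{-3},\\
d_{Q_z}(\bu,\bU[P])\le\eta(1+|z-z_0|)^{5/2}\quad\text{for all these }z .
\end{gather*}
Then there is $P'$, adapted at $z_0$, with $\|P'-P\|_{z_0}\le R\eta$ and $d_{Q_{z_0}}(\bu,\bU[P'])\le\theta\eta$.
\end{lemma}

\begin{proof}
Suppose that this fails for sequences $R_n\to\infty$, $\bu_n$, $P_n$ and $\eta_n>0$. We may take $z_0=0$ and $P_n(0)$ in a fixed cell. Along a subsequence $P_n$ converges to a rigid motion. After a rotation, and replacing $u_*$ by a translate, we may assume that it is the identity. By \eqref{res}, on each $Q_r(0)$ the residual of $\bU[P_n]$ and its derivatives are $O_r(|D^2P_n|^2)=o(\eta_n)$.

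Since $\eta_nR_n^{5/2}\to0$, Lemma \ref{lem:glue} provides gauges in which $\bv_n=\eta_n^{-1}(\bu_n-\bU[P_n])$ satisfies $|\bv_n|\ls(1+|z|)^{5/2}$ on $Q_{R_n/2}(0)$. Let $\bv$ be a local weak-$*$ limit. By Lemma \ref{lem:reg}, on each $Q_r(0)$ a further gauge transformation of size $O_r(\eta_n)$ makes $\bv_n$ bounded in every $C^j$. A subsequence then converges smoothly to a solution $\bv'$ of \eqref{lin}, and $\bv'-\bv$ is a pure gauge. Hence $\bv$ solves \eqref{lin} for $t<0$.

By Lemma \ref{lem:liouville}, on $Q_5(0)$ the field $\bv'$ is the sum of $\bV[p]$ and a pure gauge, where $\p_tp=\sA(1)\n^2p$. The gauge function is smooth, because its space-time gradient is. Therefore
\[
d_{Q_4(0)}(\bu_n,\bU[P_n+\eta_np])=o(\eta_n).
\]
Since $\n P_n(0)\to1$ and $D^2P_n\to0$, the polynomial $P_n+\eta_np$ becomes adapted at $0$ after a change of size $o(\eta_n)$ in the coefficient of $t$. For large $n$ this contradicts the choice of the sequences.
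\end{proof}

\subsection{Reparametrization of solutions}

We prove the two theorems together. In \emph{case A} (Theorem \ref{thm:local}) we take any small $\del>\cD_{\rm rig}(u_0)$ and set
\[
W=\del\sqrt{1+t},\qquad\cK=SO(2).
\]
We let $\ell_x$ be the rigid motions given by Lemma \ref{lem:lift} for $u_0$. In \emph{case B} (Theorem \ref{thm:pointwise}) we set $\cK=\{1\}$ and $\ell_x=\id$. We define $W$ by \eqref{W} with $\fm$ replaced by $\fm+\varsigma$, where $0<\varsigma\le\del$. No constant will depend on $\varsigma$.

In both cases $W$ is bounded below, $W\ls\del\sqrt t$ for $t\ge1$, and $W$ changes at most by a constant factor on $Q_{3\sqrt t/4}(z)$. In case B, moreover, $W\ls\del$. Also, a Gaussian at scale $\sqrt{t-t'}$ convolved with $W(\cdot,t')$ is $\ls W(\cdot,t)$. This follows from the semigroup property of the Poisson kernel, which dominates the Gaussian.

We choose constants in the following order: $\theta$ small, then $R$ large as in Lemma \ref{lem:improve} and $T_1=\lceil100R^2\rceil$, then $C_*$ large, and finally $\del$ small. Constants which may depend on $R$, but not on $C_*$ or $\del$, are denoted by $C_R$.

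Suppose that the solution exists up to an integer time $T$. Suppose also that each grid point $z$ with $17\le t\le T$ carries a rigid motion $\ell_z$ such that
\begin{equation}\label{crude}
d_{Q_z}(\bu,\bU[\ell_z])\ls C_*\del,\qquad\|\ell_z-\ell_{z'}\|_z\ls C_*\del\quad\text{for neighbours }z,z' .
\end{equation}
Let $P_z$ minimize $d_{Q_z}(\bu,\bU[P])$ among the polynomials which are adapted at $z$ and satisfy $\|P-\ell_z\|_z\le r_0$. Let $e_z$ be the minimum. As $\ell_z$ is a competitor, Lemma \ref{lem:chart} gives
\begin{equation}\label{crude2}
e_z+\|P_z-\ell_z\|_z\ls d_{Q_z}(\bu,\bU[\ell_z])\ls C_*\del .
\end{equation}
The cylinders of two neighbours share a unit cylinder. So the same lemma gives
\begin{equation}\label{neigh}
\|P_z-P_{z'}\|_z\ls e_z+e_{z'} .
\end{equation}

Take a smooth partition of unity $\zeta_z=\zeta(\cdot-z)$, $z\in\Z^3$, with $\zeta$ supported in $(-1,1)^3$ and equal to $1$ near $0$. Define
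\[
Y=\sum_z\zeta_zP_z\quad\text{on }\R^2\times[17,T].
\]
Then $P_z$ is the Taylor polynomial of $Y$ at $z$. Let $\bar e_z$ be the maximum of $e_{z'}$ over the neighbours of $z$ with $17\le t'\le T$. By \eqref{neigh}, on the unit cube centred at $z$,
\begin{equation}\label{YP}
Y-P_z=O(\bar e_z)\ \text{ in every }C^j .
\end{equation}
Put $f=\p_tY-\sA(\n Y)\n^2Y$. Since $P_z$ is adapted at $z$, on the same cube
\begin{equation}\label{f}
|f|+|\n f|+|\p_tf|\ls\bar e_z+|D^2P_z|^2 .
\end{equation}

With $\hat Q(z)=Q_{\sqrt t/2}(z)\cap\{t\ge17\}$, we define
\begin{align*}
N(T)&=\sup_{z\in\R^2\times[17,T]}\frac{t^{1/2}\dist(\n Y(z),\cK)+t|D^2Y(z)|+t^{5/4}[D^2Y]_{\hat Q(z)}}{W(z)},\\
E(T)&=\sup_{z\in\Z^3,\ 17\le t\le T}\frac{t^{5/4}e_z}{W(z)},\qquad X(T)=N(T)+E(T).
\end{align*}
These quantities are finite, by \eqref{crude2} and \eqref{YP}.

\subsection{A priori estimates}

\begin{proposition}\label{prop:main}
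For every integer $T\ge T_1$ the solution exists up to time $T$, the $\ell_z$ can be chosen to satisfy \eqref{crude}, and $X(T)\le C_*$.
\end{proposition}

\begin{proof}
For $t\le T_1$ take $\ell_z=\ell_x$. By Lemma \ref{lem:lwp}, $d_{Q_z}(\bu,\bU[\ell_z])\le C_RW(z)$. Hence $X(T_1)\le C_R$, by \eqref{crude2} and \eqref{YP}. Now let $T>T_1$ and assume the statement for $T-1$.

\emph{Step 1: continuation.} For a grid point $z=(x,T)$ put $z^-=(x,T-1)$. Let $\ell_z$ be the rigid motion with $\ell_z(x)=P_{z^-}(z^-)$ whose linear part is nearest to $\n P_{z^-}(z^-)$. From $X(T-1)\le C_*$ and $W\ls\del\sqrt t$ we get
\[
e_{z^-}+\|P_{z^-}-\ell_z\|_{z^-}\ls C_*\del .
\]
With \eqref{crude2} and \eqref{neigh} this gives the second bound in \eqref{crude}. It also shows that at the time $T-\frac{33}2$ the solution is within $O(C_*\del)$ of $u_{\ell_z}$ on $B_4(x)$. We restart from this time with Lemma \ref{lem:lwp}(a). The solution extends to time $T$, and the first bound in \eqref{crude} holds.

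By \eqref{YP}, $\p_t\n Y$ and the first derivatives of $D^2Y$ are $O(\bar e_z)$. So, comparing points with their shifts by one unit back in time, we obtain
\begin{equation}\label{est1}
N(T)\le C_0\big(C_*+E(T)\big).
\end{equation}
Here and below $C_0$ is independent of $\theta$, $R$, $C_*$ and $\del$.

\emph{Step 2: the error.} Let $z_0=(x_0,t_0)$ be a grid point with $T_1<t_0\le T$. For grid points $z\in Q_R(z_0)$, Taylor's theorem in parabolic H\"older spaces gives
\[
\|P_z-P_{z_0}\|_z\ls|z-z_0|^{5/2}[D^2Y]_{Q_R(z_0)} .
\]
By Lemma \ref{lem:chart}, the hypotheses of Lemma \ref{lem:improve} hold for $P=P_{z_0}$ with
\[
\eta=C\Big([D^2Y]_{Q_R(z_0)}+\max_{z\in Q_R(z_0)}e_z\Big)+R|D^2P_{z_0}|^2 .
\]
Indeed, the required smallness follows from \eqref{crude2} and \eqref{YP}, since $\del$ is chosen last. The polynomial $P'$ of that lemma is a competitor for $P_{z_0}$, because $R\eta\le R^{-2}\le r_0/2$. Hence $e_{z_0}\le\theta\eta$.

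To bound the last term of $\eta$, we use \eqref{neigh}, the induction hypothesis, and $Re_z\le1$, $RC_*^2\del\le1$:
\[
R|D^2P_{z_0}|^2\ls RC_*^2W(z_0)^2t_0^{-2}+R(e_{z_0}+e_{z_0^-})^2\ls W(z_0)t_0^{-5/4}+e_{z_0}+e_{z_0^-} .
\]
As $Q_R(z_0)\subset\hat Q(z_0)$, we get $\eta\ls(1+X(T))W(z_0)t_0^{-5/4}$. Therefore
\begin{equation}\label{est2}
E(T)\le C_R+C_0\theta X(T).
\end{equation}
We fix $\theta$ so that $C_0(1+C_0)\theta\le\frac12$. Then \eqref{est1} and \eqref{est2} give $X(T)\ls C_R+C_*$. So we may assume from now on that $\del X^2\le1$, where $X=X(T)$.

\emph{Step 3: the size of the deformation.} Put $E'=1+E(T)$. Since $|D^2Y|^2\ls X^2W^2t^{-2}\ls Wt^{-3/2}$, the bound \eqref{f} gives
\begin{equation}\label{f2}
|f|+|\n f|+|\p_tf|\ls E'Wt^{-5/4}.
\end{equation}
From $|D^2Y|\ls\del Xt^{-1/2}$ we get, by interpolation,
\begin{equation}\label{gradY}
|\n Y(z)-\n Y(z')|\ls\del Xt^{-1/2}|z-z'|\qquad\text{if }t\asymp t' .
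\end{equation}
Fix $z_1=(x_1,t_1)$ with $T_1<t_1\le T$. Put $r=\sqrt{t_1}$ and $Q=Q_{3r/4}(z_1)$. Let $F_0\in\cK$ be nearest to $\n Y(z_1)$. For any affine $\ell$, the function $Z=Y-\ell$ solves
\begin{equation}\label{Z}
\p_tZ-\sA(F_0)\n^2Z=\tilde f,\qquad\tilde f=f+(\sA(\n Y)-\sA(F_0))\n^2Y .
\end{equation}
By Lemma \ref{lem:par}, the fundamental solution of this system has Gaussian bounds, uniformly in $F_0$. We claim that, for a suitable rigid $\ell$ with $\n\ell\in\cK$,
\begin{equation}\label{supZ}
\sup_Q|Z|\le(C_R+C_0E')W(z_1).
\end{equation}

In case B take $\ell=\id$. Then $|Z(\cdot,17)|\le C_RW$, and
\[
|\tilde f|\ls E'Wt^{-5/4}+X^2W^2t^{-3/2}\ls E'Wt^{-5/4}.
\]
As $t^{-5/4}$ is integrable at infinity, Duhamel's formula and the convolution property of $W$ give \eqref{supZ}.

In case A we have $\dist(\n Y(\cdot,17),SO(2))\le C_R\del$. We use John's theorem \cite{Jo} in the following form. If $Y$ is $C^1$ on a disc of radius $\rho$ and $\dist(\n Y,SO(2))\le\del'$ there, then $Y$ differs from a rigid motion by at most $C\del'\rho$ on that disc. (This also follows from the rigidity estimate of \cite{FJM} and the John-Nirenberg and Morrey inequalities.) Let $\ell$ be the rigid motion for $Y(\cdot,17)$ on $B_r(x_1)$. Comparing the rigid motions of the discs $B_{2^jr}(x_1)$, we obtain
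\[
|Z(x,17)|\le C_R\del r\,(1+|x-x_1|/r)^2\qquad(x\in\R^2).
\]
Next, we apply \eqref{gradY} first in space at the time $t_1$, and then on dyadic time intervals. For $17\le t\le t_1$ this gives
\[
|\n Y(x,t)-F_0|\ls\del X\big(1+\log(t_1/t)+|x-x_1|/r\big).
\]
Hence, using $\del X^2\le1$,
\[
|\tilde f(x,t)|\ls E'\del t^{-3/4}+\del t^{-1/2}\big(1+\log(t_1/t)+|x-x_1|/r\big).
\]
Since $\int_0^{t_1}t^{-1/2}(1+\log(t_1/t))\,dt\ls r$, Duhamel's formula gives \eqref{supZ} in this case as well.

\emph{Step 4: the derivatives of the deformation.} In both cases, \eqref{gradY} shows that
\[
\sup_Q|\n Y-F_0|+r^{1/2}[\n Y]_Q\ls\del X .
\]
The definition of $N$ gives $r^2\sup_Q|D^2Y|+r^{5/2}[D^2Y]_Q\ls XW(z_1)$. By \eqref{f2}, $[f]_Q\ls E'W(z_1)r^{-5/2}$; here one uses the bound on $f$ at distances larger than $1$ and the bound on its derivatives otherwise. Therefore
\[
r^2\sup_Q|\tilde f|+r^{5/2}[\tilde f]_Q\ls(E'+\del X^2)W(z_1)\ls E'W(z_1).
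\]
The interior Schauder estimate for \eqref{Z} and \eqref{supZ} now give
\begin{equation}\label{schauder}
r|\n Y(z_1)-\n\ell|+r^2|D^2Y(z_1)|+r^{5/2}[D^2Y]_{\hat Q(z_1)}\le(C_R+C_0E')W(z_1).
\end{equation}
Thus $N(T)\le C_R+C_0E(T)$. Together with \eqref{est2} and the choice of $\theta$, this yields $X(T)\le C_R+\frac12X(T)$. The induction closes if $C_*$ is at least twice this $C_R$.
\end{proof}

\subsection{Conclusion of the proof}

The constants $R$ and $C_*$ are now fixed. For $t\le17$ both theorems follow from Lemmas \ref{lem:lwp} and \ref{lem:reg}. Let $z$ be a grid point with $t\ge17$, and let $\ell$ be the affine part of $P_z$ at $z$. By Lemma \ref{lem:chart} and Proposition \ref{prop:main},
\[
d_{Q_z}(\bu,\bU[\ell])\ls e_z+|D^2P_z|\ls W(z)/t,\qquad\dist(\n\ell,\cK)\ls W(z)/\sqrt t .
\]
By \eqref{neigh}, the first bound holds with the same $\ell$ on the nearby cylinders. So, by Lemma \ref{lem:glue}, it holds on discs centred at arbitrary points.

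In case A this gives the bounds on $\cD_{\rm lat}$ and $\cD_{\rm rig}$. Lemma \ref{lem:reg}, with $\bw=\bU[\ell]$, gives the bound on $\p_{t,\Phi}u$. This proves Theorem \ref{thm:local}.

In case B the same bounds give \eqref{Dtr}. By \eqref{supZ} we also have $|Y-\id|\ls W$. Hence $d_{Q_z}(\bu,(u_*,0))\ls W(z)$, and here we may let $\varsigma\to0$. Lemma \ref{lem:reg} upgrades this to a $C^1$ bound on $Q_3(z)$. Lemma \ref{lem:glue} then combines the local gauges into one, which gives \eqref{pointwise}. \qed

\section{Instability and sharpness: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We use the gauge $\Phi=-\divv\sigma^T\alpha$ of the appendix, with $w=u_*$. The linearized equation is then the parabolic system
\[
\p_tv=Jv,\qquad Jv=-M^{-1}Lv+\G\divv\sigma^T\alpha .
\]
Along its solutions in $\cH_k$,
\begin{equation}\label{diss}
\frac d{dt}\lan v,Lv\ran=-2\re\lan Lv,M^{-1}Lv\ran\le-c\|Lv\|^2 .
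\end{equation}

\subsection{Instability}

On $\cG_k^\perp$ the operator $L$ has discrete spectrum, so $\|Lv\|^2\ge c_k|\lan v,Lv\ran|$. By \eqref{diss}, a negative value of $\lan v,Lv\ran$ grows exponentially in modulus. Hence $J$ has an eigenvalue with positive real part on $\cH_k$.

The operators $J$ on $\cH_k$ are uniformly sectorial, have compact resolvents, and depend continuously on $k$. So the maximum $\omega>0$ of the real parts of all their eigenvalues is attained, say at $Jv_k=\lambda v_k$. Moreover $\|e^{tJ}\|_{L^2\to L^2}\ls e^{9\omega t/8}$ in the plane. Splitting the data at distance $t^2$, as in the proof of Lemma \ref{lem:liouville}, we get
\[
\|e^{tJ}\|_{L^\infty\to W^{1,\infty}}\ls(1+t^{-1/2})e^{5\omega t/4},
\]
where the norm is the covariant one. We have $Lv_k\ne0$. Otherwise $v_k=\G g$ with $\lambda g=\divv\sigma^T\n g$, which forces $\lambda\le0$. So we may assume that $L\re v_k\not\equiv0$ on some disc $B$ of radius $4$.

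Fix a small $c_0>0$ and a cutoff $\zeta$ equal to $1$ near $0$. For small $\eta>0$ define $T$ by $\eta e^{\omega T}=c_0$, and put
\[
v^a=c_0\,\zeta(\eta^{1/2}x)\re\big(e^{\lambda(t-T)}v_k\big),\qquad v_0=v^a|_{t=0} .
\]
Then $\|v_0\|_{H^1}+\|v_0\|_{L^\infty}\ls\eta^{1/2}$ and $\p_tv^a-Jv^a=O(\eta^{3/2}e^{\omega t})$. The nonlinearity is $O(\|v\|_{W^{1,\infty}}^2)$. As long as $\|v\|_{W^{1,\infty}}\le C\eta e^{\omega t}$, Duhamel's formula gives
\[
\|v-v^a\|_{W^{1,\infty}}\ls\eta^{3/2}e^{5\omega t/4}+\eta^2e^{2\omega t}\ls(\eta e^{\omega t})^{5/4}.
\]
By continuity this holds up to time $T$, if $c_0$ is small. So $v(T)=c_0\re v_k+O(c_0^{5/4})$ in $C^1(B)$.

By interior regularity, the $v(T)$ are precompact in $C^1(B)$ as $\eta\to0$. Any limit $v$ satisfies $\cE'(u_*+v)=c_0L\re v_k+O(c_0^{5/4})\ne0$ in the sense of distributions on $B$. So $u_*+v$ is not gauge equivalent on $B$ to a static solution. The rigid motions are compact modulo $\cL$, and hence $\liminf_{\eta\to0}\cD_{\rm rig}(u(T))>0$. This proves (a).

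\subsection{Necessity of (S2)}

By (a), the bound \eqref{Dtr} implies $L\ge0$. Let $k\notin\cL^*$, and let $v_0\in\cH_k$ be smooth with $v_0\perp\cG_k$ and $\|v_0\|=1$. Put $q=\lan v_0,Lv_0\ran$. We may assume $q\le1$, and then $\|v_0\|_\ul\ls1$ by ellipticity. Let $v(t)=e^{tJ}v_0$.

The solution starting at $u_*+\eta\re v_0$ is $u(t)=u_*+\eta\re v(t)+O_t(\eta^2)$. Translates of $u_*$ are gauge periodic. So \eqref{Dtr} and Lemmas \ref{lem:lift} and \ref{lem:glue} show that, for a basis vector $s$ of $\cL$ and a suitable gauge function $g$,
\[
\|u(\cdot+s,t)^g-u(\cdot,t)\|_\ul\ls\eta t^{-1/2}.
\]
Here $g+g_s=O_t(\eta)$ modulo $2\pi$. We divide by $\eta$, let $\eta\to0$, and repeat the argument for $\im v_0$. This gives a bounded $g$ with $\|(\cR_s-1)v(t)+\G g\|_\ul\ls t^{-1/2}$. Averaging with $e^{-ik\cdot s'}\cR_{s'}$ over $s'\in\cL$, we may assume that $\G g\in\cG_k$. Thus $|k|_*\dist(v(t),\cG_k)\ls t^{-1/2}$.

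On the other hand, \eqref{diss} and $L\geq0$ give $\dist(v(t)-v_0,\cG_k)\ls\int_0^t\|Lv\|\ls(tq)^{1/2}$. Hence
\[
1\ls|k|_*^{-1}t^{-1/2}+(tq)^{1/2}.
\]
Taking for $t$ a large multiple of $|k|_*^{-2}$, we get $q\gs|k|_*^2$. This proves (b).

\subsection{Two examples}

For (c), let $u_0=Y_0^*u_*$ with $Y_0(x)=x+\del(1+x_1^2)^{1/2}e_1$. Then $\cD_{\rm rig}(u_0)\ls\del$. In case A we may take for $\ell_x$ the translation with $\ell_x(x)=Y_0(x)$, so that $Y(\cdot,17)=Y_0+O(\del)$. In Step 3 we may then take $\ell$ to be a translation, and \eqref{schauder} gives $|\n Y-1|\ls\del$. So \eqref{Z} holds with $F_0=1$ and $|\tilde f|\ls\del t^{-3/4}+\del^2t^{-1/2}$.

On functions of $x_1$ we have $\sA(1)\n^2=\sA_{11}\p_1^2$, with a matrix $\sA_{11}$ whose eigenvalues have positive real parts. Duhamel's formula gives
\[
Y(0,t)=2\del(t/\pi)^{1/2}\sA_{11}^{1/2}e_1+O(\del t^{1/4}+\del^2t^{1/2}).
\]
By \eqref{YP}, $V=\p_tP_z$ therefore satisfies $|V|\gs\del t^{-1/2}$ for a sequence of grid points $z=(0,t)$ with $t\to\infty$. Apply Lemma \ref{lem:reg} with $\bw=\bU[P_z]$. It shows that on $B_3(0)$ the field $\p_{t,\Phi}u(t)$ differs by $O(\del t^{-3/4})$, up to a phase, from $S^F_V+\G_F\varphi_F[\n^2P_z]$, where $F=\n P_z(z)$. As in the proof of Lemma \ref{lem:chart}, the distance of $S^F_V$ from the gauge modes on a disc is $\gs|V|$. This proves (c).

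For (d), let $Y_0(x)=x+\del\zeta(x_1)e_1$, where $\zeta$ is smooth, $\zeta=0$ for $x_1\le0$ and $\zeta=1$ for $x_1\ge1$. By Lemma \ref{lem:glue}, $Y_0^*u_*$ is gauge equivalent to $u_*+v_0$, where $v_0=O(\del)$ vanishes far to the left. It is also gauge equivalent to $u_*(\cdot+\del e_1)+v_0'$, where $v_0'=O(\del)$ vanishes far to the right. Fix $t\ge1$. By \eqref{pointwise}, $u(t)$ approaches $u_*$ as $x_1\to-\infty$ and $u_*(\cdot+\del e_1)$ as $x_1\to+\infty$, modulo gauge.

Suppose that $\sup_xd_{B_4(x)}(u(t),u_\ell)<\del'\le\del$. By \eqref{align}, there is one $\varrho\in\sG$ such that $\varrho\ell$ is within $O(\del')$ of the identity on a left half-plane. So $\varrho\ell$ is a translation by $O(\del')$. Lemma \ref{lem:chart}, applied far to the right, gives $\del\ls\del'$. \qed

\appendix

\section{Gauges and local theory}\label{app}

\begin{lemma}\label{lem:glue}
Let $u'=(\Psi',A')$, where $\Psi'$ is bounded and its $L^4$ norm on unit discs is bounded below. Suppose that for each $x$ in a finite or infinite rectangle of grid points, $u$ is within $\eta_x$ of $u'$ on $B_3(x)$, in a gauge depending on $x$, and that the $\eta_x$ are uniformly small. Then there is a single gauge in which $u$ is within $C\max\eta_{x'}$ of $u'$ on the unit square centred at $x$, the maximum being taken over the neighbours of $x$.

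Distances may be measured in $L^4$, in $L^\infty$ or, if $u'=u_*$, in the covariant $C^1$ norm. The same holds for triples $\bu$ on the cylinders $Q_z$, in $L^\infty$.
\end{lemma}

\begin{proof}
Let $g_x$ be the local gauge functions, and put $\eta=\eta_x+\eta_{x'}$ for neighbours $x,x'$. The overlap of the two discs is convex and contains a unit disc. On it, both $\n(g_x-g_{x'})$ and $(e^{i(g_x-g_{x'})}-1)\Psi'$ are $O(\eta)$. By Morrey's inequality and the lower bound on $\Psi'$, the function $g_x-g_{x'}$ is uniformly within $O(\eta)$ of a constant in $2\pi\Z$.

Take a partition of unity $\zeta_x$ supported in the squares $x+(-1,1)^2$, and define $e^{ig}$ as the phase of $\sum\zeta_xe^{ig_x}$. Near $x$, the function $g-g_x$ is $O(\max\eta_{x'})$ modulo $2\pi$, and its gradient obeys the same bound in the norm considered. This gives the claim. In space-time one argues in the same way with the space-time gradient, and with cutoffs which are not required to vanish at the final time.
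\end{proof}

The principal part of \eqref{GES} in the gauges used below is $\chi^{-1}\Delta$ on $\xi$ and $\n\divv\sigma^T-\sigma^{-1}\curl^*\curl$ on $\alpha$. The symbol of the latter has the eigenvalues $-k\cdot\sigma k$ and $-k^\perp\cdot\sigma^{-1}k^\perp$. So the system is parabolic.

\begin{lemma}\label{lem:reg}
Let $\bw$ range over a bounded subset of $C^\infty(\overline{Q_{r+1}(0)})$, and let all derivatives of $\Res(\bw)$ be $O(\eta)$, where $\eta\le1$. Let $\bu$ be a smooth solution of \eqref{GES} with $|\bu-\bw|\le\eta$ on $Q_{r+1}(0)$. Then there is $g=O_r(\eta)$ such that $\|\bu^g-\bw\|_{C^j(Q_r(0))}\le C_{r,j}\eta$ for all $j$.
\end{lemma}

\begin{proof}
Write $\bu-\bw=(\xi,\alpha,\varphi)$, and let $\zeta$ be a cutoff equal to $1$ on $Q_{r+1/2}(0)$. Solve
\[
\p_tg-\divv\sigma^T\n g=\zeta\varphi+\divv\sigma^T(\zeta\alpha)
\]
in the plane, with zero initial data. Then $g=O(\eta)$, and $\n g=O(\eta)$ in $L^p$ for every $p<\infty$. In the new gauge $\varphi=-\divv\sigma^T\alpha$ on $Q_{r+1/2}(0)$. So $v=(\xi,\alpha)$ solves a parabolic system with constant principal part and source $-M^{-1}\Res(\bw)$. Its lower order coefficients are polynomials in $v$, and hence are bounded in every $L^p$. The interior $L^p$ estimates, followed by the Schauder estimates, give the result.
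\end{proof}

We now describe the class of solutions. Let $w=(\Psi_w,A_w)$ be time-independent, with $\Psi_w$, $\curl A_w$ and all their covariant derivatives bounded. For $u_0=w+v_0$ with $\|v_0\|_\ul<\infty$, we look for $u=w+v$ with $\Phi=-\divv\sigma^T\alpha$. Then \eqref{GES} is a parabolic system for $v$, with principal part $\chi^{-1}\Delta_{A_w}$ on $\xi$. Its source is $-M^{-1}\cE'(w)$, and its remaining terms are bounded by $(1+|v|)|\n v|+|v|+|v|^3$, where $\n$ is covariant with respect to $A_w$.

For $t\le1$ the kernel of $e^{t\chi^{-1}\Delta_{A_w}}$ and its covariant gradient have the usual Gaussian bounds. This follows by the parametrix method, starting from the free kernel multiplied by $e^{i\int_y^xA_w}$, with the integral taken along the segment. The contraction principle therefore gives a unique local mild solution with finite norm
\[
\|v\|_T=\sup_{0<t\le T}\big(\|v\|_\ul+t^{1/4}\|v\|_{L^\infty}+t^{1/2}\|\n v\|_\ul\big),
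\]
since the nonlinear terms are $O(t^{-3/4})$ in the norm $\|\cdot\|_\ul$. The solution is smooth for $t>0$.

Up to gauge, this solution depends only on the gauge class of $u_0$. Indeed, let $w'$ be another reference field with $\|u_0^{g_0}-w'\|_\ul<\infty$. Solve
\[
\p_tg=\divv\sigma^T(\n g+A_w-A_{w'}),\qquad g(0)=g_0 .
\]
The field $\n g+A_w-A_{w'}$ has a bounded smooth curl. So it solves the linear system for $\alpha$ with a bounded source, and it has finite norm $\|\cdot\|_T$. Hence $\bu^g$ is the solution belonging to $w'$.

\begin{lemma}\label{lem:lwp}
Let $T\ge1$, and let $\del$ be small, depending on $T$.
\begin{itemize}
\item[(a)] Suppose that $d_{B_4(x)}(u_0,u_{\ell_x})\le\del$ for $x\in\Z^2$, with rigid $\ell_x$ satisfying $\|\ell_x-\ell_{x'}\|_x\le\del$ for neighbours. Then the solution exists on $[0,T]$, and $\cD_{\rm rig}(u(t))\le C_T\del$ there. On $B_4(x)\times[\frac12,T]$ it is uniformly within $C_T\del$ of $(u_{\ell_x},0)$, in a suitable gauge.
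\item[(b)] If $u_0=u_*+v_0$ with $\|v_0\|_\ul\le\del$, then $|v|+|\n v|+|\Phi|\le C_TW(\cdot,0)$ for $\frac12\le t\le T$, with $W$ as in \eqref{W}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $Y_0=\sum\zeta_x\ell_x$ and $w=Y_0^*u_*$. On $B_6(x)$ we have $Y_0-\ell_x=O(\del)$ with all derivatives. Shift both maps by a vector of $\cL$, which is a gauge transformation, so that they are bounded there. We see that $w$ is within $O(\del)$ of $u_{\ell_x}$ in every covariant $C^j$ norm, modulo gauge. So $w$ is an admissible reference field and $\cE'(w)=O(\del)$.

By Lemma \ref{lem:glue}, $\|u_0-w\|_\ul\ls\del$ in a suitable gauge. The contraction argument, repeated on short intervals, gives $\|v\|_T\le C_T\del$. One more use of Duhamel's formula gives $|v|+|\n v|\le C_T\del$ for $t\ge\frac12$. This implies the claims.

(b) We have $\fm\ls W(\cdot,0)$ and $W(x,0)\ls(1+|x-y|)^3W(y,0)$. So the Gaussian bounds allow us to repeat these estimates with all local norms divided by $W(\cdot,0)$. In each nonlinear term one factor carries the weight, and the others are controlled by $\|v\|_T$.
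\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Abr} A.~A.~Abrikosov, On the magnetic properties of superconductors of the second group, Soviet Phys. JETP 5 (1957), 1174--1182.
\bibitem{AL} M.~Avellaneda and F.-H.~Lin, Compactness methods in the theory of homogenization, Comm. Pure Appl. Math. 40 (1987), 803--847.
\bibitem{Ch} Q.~Cheng, The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability, arXiv:2612.12459.
\bibitem{dR} B.~de~Rijk, Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_{\rm ub}$-perturbations, arXiv:2205.04272.
\bibitem{Ei} S.~D.~Eidelman, \emph{Parabolic Systems}, North-Holland, 1969.
\bibitem{FJM} G.~Friesecke, R.~D.~James and S.~M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, Comm. Pure Appl. Math. 55 (2002), 1461--1506.
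\bibitem{GST} P.~Germain, V.~Schwinte and L.~Thomann, On the stability of the Abrikosov lattice in the lowest Landau level, J. \'Ec. polytech. Math. 12 (2025), 585--640.
\bibitem{HRS} B.~Hilder, B.~de~Rijk and G.~Schneider, Nonlinear stability of periodic roll solutions in the real Ginzburg-Landau equation against $C^m_{\rm ub}$-perturbations, arXiv:2201.12156.
\bibitem{Jo} F.~John, Rotation and strain, Comm. Pure Appl. Math. 14 (1961), 391--413.
\bibitem{JNRZ} M.~Johnson, P.~Noble, L.~M.~Rodrigues and K.~Zumbrun, Nonlocalized modulation of periodic reaction diffusion waves: nonlinear stability, arXiv:1105.5040.
\bibitem{KL} H.~Koch and T.~Lamm, Geometric flows with rough initial data, Asian J. Math. 16 (2012), 209--235.
\bibitem{KP} P.~Kuchment and Y.~Pinchover, Integral representations and Liouville theorems for solutions of periodic elliptic equations, J. Funct. Anal. 181 (2001), 402--446.
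\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{MR} B.~Melinand and L.~M.~Rodrigues, Phase sinks and sources around two-dimensional periodic-wave solutions of reaction-diffusion-advection systems, arXiv:2408.14869.
\bibitem{Ni} F.~Nier, \`A propos des fonctions th\^eta et des r\'eseaux d'Abrikosov, S\'eminaire \'Equations aux d\'eriv\'ees partielles, \'Ecole polytechnique, 2006--2007.
\bibitem{Sch} G.~Schneider, Diffusive stability of spatial periodic solutions of the Swift-Hohenberg equation, Comm. Math. Phys. 178 (1996), 679--702.
\bibitem{ST1} I.~M.~Sigal and T.~Tzaneteas, Stability of Abrikosov lattices under gauge-periodic perturbations, arXiv:1110.5988.
\bibitem{ST} I.~M.~Sigal and T.~Tzaneteas, On stability of Abrikosov vortex lattices, Adv. Math. 326 (2018), 108--199; arXiv:1308.5446.
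\bibitem{TS} T.~Tzaneteas and I.~M.~Sigal, On Abrikosov lattice solutions of the Ginzburg-Landau equations, Math. Model. Nat. Phenom. 8 (2013), no.~5, 190--205; arXiv:1112.1897.
\end{thebibliography}

\end{document}
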